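\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
\newcommand{\sU}{\mathsf U}\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\sI}{\mathsf I}
\newcommand{\GASP}{\mathsf{GASP}}\newcommand{\FOLD}{\mathsf{FOLD}}
\newcommand{\SHIFT}{\mathsf{SHIFT}}\newcommand{\COVER}{\mathsf{COVER}}
\DeclareMathOperator{\gap}{gap}

\begin{document}
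\title{The Size of Optimal Degree Tables for\\
Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least number of servers $N(K,L,T)$ with which a degree table can
multiply two matrices, split into $K$ and $L$ blocks, securely against $T$
colluding servers. For all $K,L,T$ we prove
$KL+\Phi-3T\le N(K,L,T)\le KL+\Phi+2T$, where $\Phi$ is the minimum of
$Ks+Lr+T^2/(rs)$ over positive integers $r,s$. This gives the sharp
second-order term whenever $T=o(KL)$, and the lower bound also covers cyclic
tables. For $T\ge KL$ we show that $N(K,L,T)=2KL+2T-1$, and for
$K,L>2T^2$ we determine $N(K,L,T)$ to within two servers. We give a family of
tables that improves on the earlier ones by a constant factor for suitable $T$
proportional to $KL$. Finally, we prove that every linear scheme, over any
field, needs at least $KL+(KLT^2)^{1/3}$ servers. Hence the overhead $N-KL$ of
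degree tables is optimal up to a constant factor among all linear schemes.
\end{abstract}

\section{Introduction}

In secure distributed matrix multiplication (SDMM)~\cite{CT}, a user obtains
the product of two matrices $A$ and $B$ from $N$ servers, no $T$ of which may
jointly learn anything about the inputs. We work with the outer product
partitioning. Thus $A$ is cut into row blocks $A_1,\dots,A_K$, $B$ is cut into
column blocks $B_1,\dots,B_L$, and the user needs every $A_kB_\ell$.

A polynomial code hides the blocks with random matrices $R_t$ and $S_t$ by forming
\[
f(x)=\sum_{k=1}^K A_kx^{a_k}+\sum_{t=1}^T R_tx^{c_t},\qquad
g(x)=\sum_{\ell=1}^L B_\ell x^{b_\ell}+\sum_{t=1}^T S_tx^{d_t}.
\]
Each server multiplies one value of $f$ by one value of $g$. The degree table is
the addition table of the exponents of $f$ against those of $g$. Suppose that the
exponents of each polynomial are distinct and that each $a_k+b_\ell$ occurs only
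once in the table. Then, over a large enough field, one obtains a secure and
decodable scheme with one server for each distinct entry~\cite[Theorem~1]{GASP}.
We ask how small this number can be, and how much can be gained by using linear
schemes that do not come from degree tables.

\subsection{Related Work}

D'Oliveira, El Rouayheb, Heinlein and Karpuk~\cite{DT} introduced the tables
$\GASP_r$. They also proved lower bounds, including
$N\ge KL+\max\{K,L\}+2T-1$, which settle the cases where $K$, $L$ or $T$ equals
one. Hofmeister, Bitar and Wachter-Zeh~\cite{CAT} improved the constructions and
studied tables with addition modulo an integer. Codes from algebraic curves
appear in~\cite{AG}.

The closest work is by Byrne, D'Oliveira and Tait~\cite{BDT}. They constructed
the tables $\SHIFT_{r,s}$ and $\COVER_r$, proved that integer degree tables
satisfy $N\ge KL+(KLT^2)^{1/3}$, and showed that the optimum for $K=L=T=n$ is
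$n^2+3n^{4/3}+O(n^{7/6})$.

The known bounds for general linear schemes are weaker. Makkonen and
Hollanti~\cite{MH} obtained $N\ge KL+\max\{K,L\}+2T-1$ when the masks form MDS
codes. D'Oliveira et al.~\cite{FT} proved $N\ge KL+K+L$ without that assumption.

We use two tools from additive combinatorics. One is the two-set form of
Freiman's $3k-4$ theorem~\cite{LS,St}, which was used in~\cite{DT} to bound the
entries of optimal tables. The other is Petridis's proof of Pl\"unnecke's
inequality~\cite{Pe}, which Lecouvey~\cite{Le} carried over to algebras.

\subsection{Summary of Results}

\begin{itemize}
\item \textbf{Bounds:} We determine the optimal size of a degree table up to an
additive $O(T)$ for all parameters (Theorem~\ref{thm:main}). For $T\ge KL$ we
determine it exactly, and for small $T$ to within two (Theorem~\ref{thm:ends}).
\item \textbf{Constructions:} We define tables in which the data exponents are
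folded into several short intervals (Theorem~\ref{thm:fold}). They save a
constant fraction of the servers when, for example, $T\approx KL/10$.
\item \textbf{Linear schemes:} We find the order of $N-KL$ for the best linear
scheme, for all parameters (Theorem~\ref{thm:linear}).
\end{itemize}

\section{Main Results}

\begin{definition}\label{def:table}
A \emph{degree table} in an abelian group $G$ consists of subsets
$\cA,\cB,\cC,\cD$ of $G$, of sizes $K,L,T,T$, such that
$\cA\cap\cC=\cB\cap\cD=\emptyset$ and the $KL$ sums $a+b$, with $a\in\cA$ and
$b\in\cB$, are distinct and lie outside
\[
\cI=(\cA+\cD)\cup(\cC+\cB)\cup(\cC+\cD).
\]
Its \emph{size} is $KL+|\cI|$. We write $N(K,L,T)$ for the least size of a degree
table in $\mathbb Z$.
\end{definition}

Throughout, we put
\[
\Phi=\min_{r,s\in\mathbb Z_{\ge1}}\Big(Ks+Lr+\frac{T^2}{rs}\Big),
\qquad \Lambda=(KLT^2)^{1/3}.
\]
The AM--GM inequality and the choice $s=\lceil\Lambda/K\rceil$,
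$r=\lceil\Lambda/L\rceil$ give
\begin{equation}\label{eq:phi}
3\Lambda\le\Phi\le3\Lambda+K+L.
\end{equation}

\begin{theorem}\label{thm:main}
For all positive integers $K,L,T$,
\[
KL+\Phi-3T\le N(K,L,T)\le KL+\Phi+2T.
\]
The lower bound holds for degree tables in every abelian group.
\end{theorem}

In particular, cyclic tables can save at most $5T$ servers over integer tables.
Since $T/\Lambda=(T/KL)^{1/3}$, the following is immediate from~\eqref{eq:phi}.

\begin{corollary}
If $T=o(KL)$, then $N(K,L,T)=KL+(1+o(1))\Phi$. For all parameters,
\[
N(K,L,T)=KL+3(KLT^2)^{1/3}+O(K+L+T).
\]
In particular, $N(n,n,n)=n^2+3n^{4/3}+O(n)$.
\end{corollary}

At the two ends of the range of $T$ we can say more.

\begin{theorem}\label{thm:ends}\leavevmode
\begin{enumerate}
\item If $T\ge KL-\min\{K,L\}+2$, then $N(K,L,T)=2KL+2T-1$.
\item If $T\ge2$ and $\min\{K,L\}>2T^2$, then
$|N(K,L,T)-(KL+K+L+T^2-T)|\le1$.
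\end{enumerate}
\end{theorem}

The value in Part~1 is attained by $\GASP_{\mathrm{big}}$~\cite{GASP}, that is, by
\begin{equation}\label{eq:big}
\cA=[0,K),\qquad \cB=K[0,L),\qquad \cC=\cD=KL+[0,T).
\end{equation}
For any $T$, this table has all its entries in $[0,2KL+2T-1)$. The case
$\min\{K,L\}=1$ is covered by~\cite{DT}, so $\GASP_{\mathrm{big}}$ is optimal
whenever $T\ge KL$.

Theorem~\ref{thm:ends} also shows that the error in Theorem~\ref{thm:main} has the
right order on both sides. Letting $T\to\infty$ in Part~1 shows that the constant
$2$ cannot be lowered. In Part~2 we have $\Phi=K+L+T^2$, so the constant $3$ cannot
be replaced by anything less than $1$.

We now give the construction. For $w\le\pi$, let $\gap(n,\pi,w)$ be the set of the
$n$ smallest elements of $\pi\mathbb Z_{\ge0}+[0,w)$.

\begin{definition}
Let $k,r,p$ be positive integers with $k\le K$ and $p\le k+r$. Put $\pi=k+r$ and
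$e=\lceil K/k\rceil$. The table $\FOLD_{k,r,p}$ has
\[
\cA=r+\gap(K,\pi,k),\quad \cB=\pi e[0,L),\quad
\cC=\gap(T,\pi,r),\quad \cD=\pi eL+\gap(T,\pi,p).
\]
\end{definition}

\begin{theorem}\label{thm:fold}
Let $u=\lceil T/r\rceil$ and $v=\lceil T/p\rceil$. Then $\FOLD_{k,r,p}$ is a degree
table of size at most
\[
KL+reL+\pi(e+v-1)+\max\{u-e,1\}(r+p-1).
\]
\end{theorem}

Masks of this shape go back to~\cite{DT,CAT}. For $k=K$ the table lies in the
periodic-gap framework of~\cite{BDT}, and it is a variant of $\SHIFT_{r,p}$. The
gain comes from taking $k<K$. Data exponents of other shapes have been used
in~\cite{Pre}, for the different problem of SDMM with precomputation. Setting $r=1$
in Theorem~\ref{thm:fold} gives the following.

\begin{corollary}
For $k\le K$ and $p\le k+1$,
\[
N(K,L,T)\le\Big(1+\frac1k\Big)KL+\Big(\frac{k+1}{p}+p\Big)T+O(K+L).
\]
\end{corollary}

For example, let $K,L\to\infty$ with $T/KL\to1/10$. Then $(k,p)=(4,2)$ uses at most
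$(1.7+o(1))KL$ servers. Optimizing the counts in~\cite{BDT,DT} gives approximately
$1.79KL$ for $\SHIFT_{r,s}$, $1.80KL$ for $\GASP_r$ and $1.83KL$ for $\COVER_r$.
The choice $(k,p)=(2,2)$ beats $\GASP_{\mathrm{big}}$ when $T/KL$ tends to a limit
below $1/3$. So the hypothesis in Part~1 of Theorem~\ref{thm:ends} has the right
order.

Our last result concerns all schemes with linear encoding and decoding, in the
model of~\cite{MH,FT}. The model is recalled in Section~\ref{sec:linear}.

\begin{theorem}\label{thm:linear}
Every linear scheme with $N$ servers, over any field, satisfies
\[
N\ge KL+\max\{\Lambda,2T\}\qquad\text{and}\qquad
N\ge KL+108^{1/6}\big(1-9(T/KL)^{1/6}\big)\Lambda .
\]
\end{theorem}

We combine this with Theorem~\ref{thm:main}, \eqref{eq:phi} and the bound
$N\ge KL+K+L$ of~\cite[Theorem~4]{FT}.

\begin{corollary}
Every linear scheme satisfies $N(K,L,T)-KL\le5(N-KL)$. Hence, over sufficiently
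large fields, the best linear scheme uses
\[
KL+\Theta\big(K+L+T+(KLT^2)^{1/3}\big)
\]
servers. If $K+L+T=o(\Lambda)$, the factor $5$ improves to $1.38+o(1)$.
\end{corollary}

Two questions remain open. We do not determine the leading term of $N(K,L,T)$ when
$T/KL$ tends to a constant in $(0,1)$. We also do not know whether the constant
$108^{1/6}\approx2.18$ in Theorem~\ref{thm:linear} can be raised to $3$.

\section{Notation}

Intervals that denote sets consist of integers. For a finite set $X\subset\mathbb Z$
we put $\ell(X)=\max X-\min X$. Given a degree table, we write
\[
\alpha=\cA\cup\cC,\qquad \beta=\cB\cup\cD,\qquad \cP=\cA+\cB,\qquad M=|\cI|.
\]
Thus $\cI=(\alpha+\cD)\cup(\cC+\beta)$. Translating $\alpha$ or $\beta$ does not
change $M$. Neither does exchanging $(\cA,\cC,K)$ with $(\cB,\cD,L)$, and this is
what we mean by symmetry. Since $|\cP|=KL$, we have
$(\cA-\cA)\cap(\cB-\cB)=\{0\}$. Equivalently,
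\begin{equation}\label{eq:cross}
|(\cA+t)\cap(\cB+t')|\le1\qquad\text{for all }t,t'.
\end{equation}

\section{A Motivating Example: $K=L=T=8$}

Here $\Phi=16+16+16$, attained at $r=s=2$. The table $\FOLD_{8,2,4}$ has
$\cA=[2,10)$, $\cB=10[0,8)$,
\[
\cC=\{0,1,10,11,20,21,30,31\},\qquad \cD=\{80,81,82,83,90,91,92,93\}.
\]
Write the integers in rows of ten. Then $\cP$ is an $8\times8$ square, $\cC+\cB$ is
a strip of $r$ columns beside it, and $\cA+\cD$ is essentially a strip of $s$ rows
next to it. The set $\cC+\cD$ is a $5\times5$ square, most of whose elements arise
in several ways and none in more than $rs$ ways. These three pieces explain the
three terms of $\Phi$. The exact count is $M=51$.

To prove a lower bound, we have to recognize $r$ and $s$ in an arbitrary table. In
the example, $r$ is the largest overlap of $\cC$ with a translate of $\cA$, and $s$
is the largest overlap of $\cD$ with a translate of $\cB$. We will take this as the
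definition. The same two numbers turn out to control how much the three pieces can
intersect.

\section{$\FOLD_{k,r,p}$ Codes}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Since $\cA\subseteq[0,\pi e)$, the sums $a+b$ are distinct and smaller than $\pi eL$.
The elements of $\cA$ and $\cP$ have residues in $[r,\pi)$ modulo $\pi$, while those
of $\cC$ and $\cC+\cB$ have residues in $[0,r)$. The elements of $\cD$ and
$\alpha+\cD$ are at least $\pi eL$, and those of $\cB$ are smaller. So we have a
degree table, and at most $reL$ elements of $\cI$ lie below $\pi eL$.

Subtract $\pi eL$ from the other elements of $\cI$. Those from $\cA+\cD$ then lie in
$[0,\pi(e+v-1)+p-1)$. Those from $\cC+\cB$ and $\cC+\cD$ lie in
$\pi[0,u+v-1)+[0,r+p-1)$. Both sets are covered by $[0,\pi(e+v-1))$ together with
the intervals
\[
\pi i+[0,r+p-1),\qquad e+v-1\le i\le\max\{u+v-2,\,e+v-1\}.
\]
There are $\max\{u-e,1\}$ such intervals.
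\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $(r,s)$ attain $\Phi$. First suppose that $rs\le T$. Comparing with $(r,s+1)$
gives $T^2\le Krs(s+1)\le s^2(K+r)^2$. Hence $p=\lceil T/s\rceil$ is at most $K+r$,
and we may use $\FOLD_{K,r,p}$. It has $e=1$, $v\le s$, $\max\{u-1,1\}\le T/r$ and
$p-1\le T/s$. Therefore
\[
M\le Lr+(K+r)s+\frac Tr\Big(r+\frac Ts\Big)=\Phi+rs+T\le\Phi+2T.
\]

Now suppose that $rs>T$. If $s\ge2$, comparing with $(r,s-1)$ gives
$K\le T^2/(rs(s-1))$. For $r=1$ this would force $K<1$. So $r\ge2$, and likewise
$s\ge2$. It follows that $Ks\le2T^2/(rs)<2T$, and similarly $Lr<2T$. Hence $KL<4T$,
and
\[
\Phi>2\sqrt{KLrs}>2\sqrt{KLT}>KL.
\]
The table~\eqref{eq:big} then has $M<KL+2T<\Phi+2T$.
\end{proof}

\section{Bounds for the Degree Table}

\subsection{A Lower Bound for All Parameters}

Fix a degree table in an abelian group $G$. Let $m(z)$ be the number of pairs
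$(c,d)\in\cC\times\cD$ with $c+d=z$, and define
\[
\rho=\max_t|\cC\cap(\cA+t)|,\quad \sigma=\max_t|\cD\cap(\cB+t)|,\quad
\lambda=\max_z m(z),\quad \theta=\max\Big\{1,\frac{\lambda}{\rho\sigma}\Big\}.
\]

\begin{lemma}\label{lem:weights}
We have
\begin{equation}\label{eq:three}
M\ge\theta(K\sigma+L\rho)+\frac{T^2}{\theta\rho\sigma}-2T-\theta^2\rho\sigma.
\end{equation}
Moreover, for all real $0\le x\le\theta\sigma$ and $0\le y\le\theta\rho$,
\begin{equation}\label{eq:two}
M\ge Kx+Ly-xy.
\end{equation}
\end{lemma}

\begin{proof}
We first find nonnegative coefficients with $\sum_d\gamma_d=\theta\sigma$ and
$\sum_c\gamma'_c=\theta\rho$ such that the functions
\[
w_1=\sum_{d\in\cD}\gamma_d\mathbf 1_{\cA+d},\qquad
w_2=\sum_{c\in\cC}\gamma'_c\mathbf 1_{\cB+c}
\]
are at most $1$ everywhere.

If $\theta=1$, let $\gamma$ be the indicator of a set $\cD\cap(\cB+t)$ of size
$\sigma$. The elements $d$ of this set differ by elements of $\cB-\cB$, so the
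translates $\cA+d$ are disjoint. Define $\gamma'$ symmetrically.

If $\theta>1$, choose $z_0$ with $m(z_0)=\lambda$. For each of the $\lambda$ pairs
with $c+d=z_0$, put $\gamma_d=1/\rho$ and $\gamma'_c=1/\sigma$. Set all other
coefficients to zero. If $(c,d)$ is such a pair and $z\in\cA+d$, then
$c\in\cC\cap(\cA+z_0-z)$. For a given $z$ this happens for at most $\rho$ pairs, so
$w_1\le1$. Symmetrically, $w_2\le1$.

Put $w_3=m/(\theta\rho\sigma)$. All three functions take values in $[0,1]$ and vanish
outside $\cI$. Their sums over $G$ are $\theta K\sigma$, $\theta L\rho$ and
$T^2/(\theta\rho\sigma)$. By~\eqref{eq:cross},
$\sum w_1w_2\le\theta^2\rho\sigma$. For every $t$ we have
\[
\sum_{z\in\cA+t}m(z)=\sum_{d\in\cD}|\cC\cap(\cA+t-d)|\le\rho T.
\]
Hence $\sum w_1w_3\le\theta\sigma\cdot\rho T/(\theta\rho\sigma)=T$, and symmetrically
$\sum w_2w_3\le T$. To get~\eqref{eq:three}, sum over $\cI$ the inequality
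\[
w_1+w_2+w_3-w_1w_2-w_1w_3-w_2w_3\le1-\prod_{i=1}^3(1-w_i)\le1.
\]
To get~\eqref{eq:two}, do the same with the three functions $xw_1/(\theta\sigma)$,
$yw_2/(\theta\rho)$ and $0$.
\end{proof}

The next lemma shows that a table gains nothing from having $\theta>1$.

\begin{lemma}\label{lem:round}
For all positive integers $r,s$ and all real $\vartheta\ge1$,
\[
\Phi\le\vartheta(Ks+Lr)+\frac{T^2}{\vartheta rs}.
\]
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We show that $M\ge\Phi-3T$ in three cases.

If $\theta^2\rho\sigma\le T$, this follows from~\eqref{eq:three} and
Lemma~\ref{lem:round}.

If $\rho\sigma\le T<\theta^2\rho\sigma$, put $\varphi=\sqrt{T/(\rho\sigma)}$ and
$j=\lfloor\varphi\rfloor$, so that $1\le\varphi<\theta$. By~\eqref{eq:two},
$M\ge\varphi(K\sigma+L\rho)-T$. Lemma~\ref{lem:round}, with
$(r,s,\vartheta)=(j\rho,j\sigma,\varphi/j)$, gives
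\[
\Phi\le\varphi(K\sigma+L\rho)+T\varphi/j\le M+3T.
\]

If $\rho\sigma>T$, put $r=\lfloor T/\sigma\rfloor$. Since $\sigma\le T$, we have
$1\le r<\rho$ and $T/2<r\sigma\le T$. By~\eqref{eq:two}, $M\ge K\sigma+Lr-T$, while
$\Phi\le K\sigma+Lr+2T$.
\end{proof}

\subsection{The Exact Value for Large $T$}

We use the following form of the $3k-4$ theorem.

\begin{theorem}[{\cite[Corollary~2]{St}; see also \cite{LS}}]\label{thm:3k4}
Let $X,Y\subset\mathbb Z$ be finite and nonempty, and let $\Delta$ be the greatest
common divisor of $(X-X)\cup(Y-Y)$. If
$|X+Y|\le|X|+|Y|+\min\{|X|,|Y|\}-4$, then
\[
\ell(X)/\Delta\le|X+Y|-|Y|\qquad\text{and}\qquad
\ell(Y)/\Delta\le|X+Y|-|X|.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ends}, Part~1]
The upper bound is given by~\eqref{eq:big}. Suppose that some table has
$M\le KL+2T-2$. By hypothesis, $M\le\min\{K,L\}+3T-4$. So Theorem~\ref{thm:3k4}
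applies to $(\alpha,\cD)$ and to $(\cC,\beta)$. Call the two divisors $\Delta$ and
$\Delta'$.

We have $\ell(\cD)/\Delta\le M-K-T<2(T-1)$. As $\cD$ has $T$ elements, it follows that
$\gcd(\cD-\cD)=\Delta$. Symmetrically, $\gcd(\cC-\cC)=\Delta'$. Since
$\cC\subseteq\alpha$ and $\cD\subseteq\beta$, each of $\Delta,\Delta'$ divides the
other. After translating and dividing, we may assume that $\Delta=\Delta'=1$ and
$\min\alpha=\min\beta=0$.

Put $h=\max\alpha$ and $H=\max\beta$. By symmetry, assume that $h\le H$.
Theorem~\ref{thm:3k4} gives $h,H\le M-T$, and therefore
\begin{equation}\label{eq:holes}
|[0,h]\setminus\cC|\le KL-1,\qquad |[0,H]\setminus\cD|\le KL-1<K+T-1.
\end{equation}
For $n\in\cP$ the set $n-\alpha$ misses $\cD$. This has two consequences.

First, $\cP$ misses $[h,H]$. Otherwise some set $n-\alpha$ would be a subset of
$[0,H]\setminus\cD$ with $K+T$ elements, contrary to~\eqref{eq:holes}.

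Second, there is no $n\in[0,h)$ such that both $n$ and $n+H$ lie in $\cP$. Otherwise,
for each $x\in\alpha$, one of $n-x$ and $n+H-x$ would lie in $[0,H]\setminus\cD$. Since
$\alpha\subseteq[0,H]$ occupies at least $K+T-1$ residue classes modulo $H$, this
again contradicts~\eqref{eq:holes}.

Now $\cP\subseteq[0,h+H]$. So $\cP=\cP_1\cup(\cP_2+H)$ for two disjoint subsets
$\cP_1,\cP_2$ of $[0,h]$. Both miss $\cC$, because $0,H\in\beta$ and $\cP$ misses
$\cC+\beta$. Hence $|[0,h]\setminus\cC|\ge KL$, which contradicts~\eqref{eq:holes}.
\end{proof}

\subsection{A Bound for Small $T$}

\begin{proof}[Proof of Theorem~\ref{thm:ends}, Part~2]
By Theorem~\ref{thm:fold}, the table $\FOLD_{K,1,T}$ has $M\le K+L+T^2-T+1$. This is
also the count for $\SHIFT_{1,T}$ in~\cite{BDT}.

Suppose that some table has $M\le K+L+T^2-T-2$. If $\theta\sigma\ge2$,
then~\eqref{eq:two} gives $M\ge2K+L-2$, which is too large. So $\theta\sigma<2$, and
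symmetrically $\theta\rho<2$. Hence $\rho=\sigma=\lambda=1$. In particular,
$|\cC+\cD|=T^2$ and $(\cD-\cD)\cap(\cB-\cB)=\{0\}$. By symmetry and translation, we
may assume that $\min\cC=\min\cD=0$ and that $H=\max\cC$ is at least $h=\max\cD$.
Then $\cA\subseteq\cI$.

For $c,c'\in\cC$, inequality~\eqref{eq:cross} gives
$|(\cB+c)\cup(\cB+c')|\le M-K+2\le L+T^2$. So $b+c-c'\in\cB$ for all but at most
$T^2$ elements $b\in\cB$. Since $L>2T^2$, any two such conditions hold for a common
$b$. Therefore
\begin{equation}\label{eq:periods}
(\cC-\cC)+(\cC-\cC)\subseteq\cB-\cB.
\end{equation}

For each $b\in\cB$ we choose $\psi(b)\in\{b,b+H\}$ outside $\cC+\cD$. Note that
$b\ne0,h$. If $b<0$, take $\psi(b)=b$. If $b>h$, take $\psi(b)=b+H$. Now let $0<b<h$,
and suppose that neither choice works, say $b=c+d$ and $b+H=c'+d'$. Then
$d-d'=(c'-H)+(0-c)$ lies in $\cB-\cB$ by~\eqref{eq:periods}, so $d=d'$. Hence
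$c'-c=H$, which forces $c=0$ and $b=d$. This contradicts $\cB\cap\cD=\emptyset$.

The map $\psi$ is injective. Indeed, a collision has the form $b=b'+H$ with $b<h$ and
$b'>0$, which is impossible since $H\ge h$. So $(\cC+\cD)\cup\psi(\cB)$ is a subset of
$\cI$ with $T^2+L$ elements. The set $\cA$ misses $\cC$, and it meets each of the other
$T-1$ sets $\cC+d$ at most once, since $\rho=1$. By~\eqref{eq:cross}, it meets
$\psi(\cB)\subseteq\cB\cup(\cB+H)$ at most twice. Thus $M\ge T^2+L+K-T-1$, a
contradiction.
\end{proof}

\section{Bounds for General Linear Schemes}\label{sec:linear}

In a linear scheme over a field $\mathbb F$, server $i$ multiplies
\[
\sum_k a_k(i)A_k+\sum_t c_t(i)R_t\qquad\text{by}\qquad
\sum_\ell b_\ell(i)B_\ell+\sum_t d_t(i)S_t.
\]
Here $a_k,b_\ell,c_t,d_t$ are arbitrary vectors in $\mathbb F^N$, and we allow any
number of masks. Let $\sA,\sB,\sC,\sD$ be the spans of these four families. Vectors
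are multiplied coordinatewise, and $\sX\sY$ is the span of all products $xy$ with
$x\in\sX$ and $y\in\sY$. Put
\[
\sU=\sA+\sC,\qquad \sV=\sB+\sD,\qquad \sI=\sU\sD+\sC\sV.
\]
Linear decodability and $T$-security are equivalent, respectively, to the following
conditions~\cite[Theorems~1 and~2]{FT}.
\begin{itemize}
\item[(D)] The $KL$ vectors $a_kb_\ell$ are linearly independent modulo $\sI$.
\item[(S)] For every set $J$ of at most $T$ coordinates, $\sA|_J\subseteq\sC|_J$ and
$\sB|_J\subseteq\sD|_J$.
\end{itemize}
Both are rank conditions, so we may extend $\mathbb F$ and assume that it is infinite.
Every subspace then has a \emph{full} vector, meaning one whose support is the support
of the whole subspace. In this section we write $M=N-KL$. By~(D), $\dim\sI\le M$.

The first lemma is the only place where security is used.

\begin{lemma}\label{lem:short}
We have $M\ge2T$. Moreover, let $\sC'\subseteq\sC$ and $\sD'\subseteq\sD$ have
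codimension less than $T$, and let $c\in\sC'$ and $d\in\sD'$ be full. Then
$\dim(cd\,\sU\sV)\ge KL$.
\end{lemma}

The second is a relative form of Petridis's lemma~\cite{Pe,Le}. It needs no
invertibility assumption.

\begin{lemma}\label{lem:petridis}
Let $\sX_0,\sW\subseteq\mathbb F^N$ be subspaces and let $\kappa>0$. There is a
subspace $\sX\subseteq\sX_0$, of codimension at most $\dim(\sX_0\sW)/\kappa$, such that
for all subspaces $\sY$ and $\sZ$,
\begin{equation}\label{eq:petridis}
\dim\big((\sY+\sZ\sX)\sW\big)-\dim(\sY\sW)\le\kappa\big(\dim(\sY+\sZ\sX)-\dim\sY\big).
\end{equation}
In particular, $\dim(\sZ\sX\sW)\le\kappa\dim(\sZ\sX)$.
\end{lemma}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a real number $0<T'<T$. Apply Lemma~\ref{lem:petridis} to
$(\sX_0,\sW)=(\sC,\sV)$ with $\kappa=M/T'$. We obtain $\sC'$ of codimension at most
$T'$ with $\dim(\sD\sC'\sV)\le M^2/T'$. Let $c\in\sC'$ be full, and apply the lemma to
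$(\sD,c\sV)$ with $\kappa=(M/T')^2$. We obtain $\sD'$ of codimension at most $T'$ with
\[
\dim(\sU\sD'c\sV)\le\kappa\dim(\sU\sD')\le M^3/T'^2.
\]
By Lemma~\ref{lem:short}, the left side is at least $KL$. Letting $T'\to T$ gives
$M\ge\Lambda$. Together with $M\ge2T$, this is the first bound.

For the second bound, put $\delta=(T/KL)^{1/6}$. We may assume that $\delta<1/9$ and
$M\le3\Lambda$. Apply Lemma~\ref{lem:petridis} to $(\sC,\sV)$ and to $(\sD,\sU)$, both
with $\kappa=M/(\delta T)$. We obtain $\sC_1$ and $\sD_1$, of codimension at most
$\delta T$, such that
\begin{equation}\label{eq:small}
\dim(\sC_1\sV\sV),\ \dim(\sD_1\sU\sU)\le\frac{M^2}{\delta T}\le9\delta KL.
\end{equation}
Define
\[
z=\dim(\sU\sD_1\cap\sC_1\sV),\qquad x=\dim(\sU\sD_1)-z,\qquad y=\dim(\sC_1\sV)-z.
\]
Then $x+y+z\le M$ and $\dim(\sC_1\sD_1)\le z$. Also $z\ge1$, because
$\sC_1\sD_1\ne0$ by Lemma~\ref{lem:short}. By symmetry, assume that $x\le y$.

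Now fix $0<T'<(1-\delta)T$. Apply Lemma~\ref{lem:petridis} to $(\sC_1,\sV)$ with
$\kappa=(y+z)/T'$. This gives $\sC_2$ with $\dim(\sD_1\sC_2\sV)\le z(y+z)/T'$. Let
$c\in\sC_2$ be full. Apply the lemma to $(\sD_1,c\sV)$ with $\kappa=z(y+z)/T'^2$ to get
$\sD_2$. The codimensions of $\sC_2$ in $\sC$ and of $\sD_2$ in $\sD$ are at most
$\delta T+T'<T$. We use Lemma~\ref{lem:short}, then~\eqref{eq:petridis} with
$\sY=\sC_1\sV$ and $\sZ=\sU$, and then~\eqref{eq:small}:
\[
KL\le\dim(\sU\sD_2c\sV)\le\dim(\sC_1\sV\,c\sV)+\kappa x
\le9\delta KL+\frac{xz(y+z)}{T'^2}.
\]
Since $x\le y$, we have $0\le x\le M/2$ and
\[
xz(y+z)\le x(M-2x)(M-x)\le M^3/\sqrt{108}.
\]
Letting $T'\to(1-\delta)T$ gives
$M^3\ge\sqrt{108}\,(1-9\delta)(1-\delta)^2\Lambda^3\ge\sqrt{108}\,(1-9\delta)^3\Lambda^3$.
\end{proof}

\appendix

\subsection*{Proofs for Section VI}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By symmetry, assume that $Lr\le Ks$. Let $j=\lfloor\vartheta\rfloor$, and choose
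$t\in[0,1]$ with $1/\vartheta=t/j+(1-t)/(j+1)$. Then
\[
tj+(1-t)(j+1)=2j+1-\frac{j(j+1)}{\vartheta}\le2\vartheta-1,
\]
because $2\vartheta+j(j+1)/\vartheta\ge2\sqrt{2j(j+1)}\ge2j+2$. Evaluate the expression
defining $\Phi$ at $(jr,s)$ and at $((j+1)r,s)$, and average with weights $t$ and
$1-t$. This gives
\[
\Phi\le Ks+(2\vartheta-1)Lr+\frac{T^2}{\vartheta rs}
\le\vartheta(Ks+Lr)+\frac{T^2}{\vartheta rs}.\qedhere
\]
\end{proof}

\subsection*{Proofs for Section VII}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Adding elements of $\sC$ to the $a_k$, or elements of $\sD$ to the $b_\ell$, leaves
$\sU$, $\sV$ and condition~(D) unchanged. By~(S), we can thus make all $a_k$ vanish on
any $T$ coordinates and all $b_\ell$ vanish on any $T$ coordinates. The $KL$
independent products then vanish on $\min\{N,2T\}$ coordinates, so $N\ge KL+2T$. This
is the usual shortening argument from multiplicative secret sharing.

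Next, let $J$ be the set of zeros of $c$. Then $\sC'|_J=0$, so $\dim\sC|_J<T$. Choose
$J_0\subseteq J$ with $|J_0|<T$ such that every element of $\sC$ vanishing on $J_0$
vanishes on $J$. Make each $a_k$ vanish on $J_0$, and let $i\in J$. By~(S), $a_k$ agrees
on $J_0\cup\{i\}$ with an element of $\sC$. That element vanishes on $J_0$, and hence at
$i$. So $a_k$ vanishes on all of $J$.

In the same way, make each $b_\ell$ vanish on the zeros of $d$. The products
$a_kb_\ell$ now span a $KL$-dimensional subspace of $\sU\sV$ that is supported inside
the support of $cd$. Multiplication by $cd$ is injective on this subspace.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:petridis}]
Choose $\sX\subseteq\sX_0$ to minimize $\dim(\sX\sW)-\kappa\dim\sX$. Comparing with
$\sX_0$ gives the bound on the codimension.

By adding the vectors of a basis of $\sZ$ one at a time, it suffices to
prove~\eqref{eq:petridis} when $\sZ$ is spanned by a single vector $z$. Put
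$\sX'=\{x\in\sX:zx\in\sY\}$. Then
\[
\dim(\sY+z\sX)-\dim\sY=\dim\sX-\dim\sX'.
\]
Since $z\sX'\sW\subseteq\sY\sW$, multiplication by $z$ induces a surjection from
$\sX\sW/\sX'\sW$ onto $(\sY+z\sX)\sW/\sY\sW$. By the minimality of $\sX$, the first of
these quotients has dimension at most $\kappa(\dim\sX-\dim\sX')$.
\end{proof}

\end{document}
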